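# Carleson measures and Banach space geometry: arbitrary moduli, arbitrary Markov semigroups, absolute constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouyang and Xu characterized the Banach spaces that admit a modulus of convexity, or of smoothness, of power type by Carleson measure inequalities for vector-valued BMO functions. We prove such a characterization for arbitrary moduli. On $\mathbb R^n$ and $\mathbb T^n$ we determine both best constants up to absolute factors, independently of the dimension and of the modulus. The inequalities hold for Poisson semigroups subordinated to general Markov semigroups, without symmetry, curvature or kernel bounds. We also prove a John–Nirenberg inequality in this generality, and a conjecture of Xu on Schrödinger semigroups.

## 1. Introduction

### Previous results

Let $u$ be the Poisson integral of a function $f$ on $\mathbb T$ or $\mathbb R^n$ with values in a Banach space $X$, and let $\|f\|_*$ be the classical BMO norm. Ouyang and Xu [OX] proved that the Carleson norm of $(t\|\nabla u\|)^q\,dx\,dt/t$ is at most $c\|f\|_*^q$ for all $f$ if and only if $X$ has an equivalent $q$-uniformly convex norm. The reverse inequality characterizes $q$-uniform smoothness. Their constants depend on $n$ and $q$.

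The theorem was later carried over to martingales [J] and to Bessel operators [BCR]. Hong, Xu and Zhang [HXZ] treated semigroups on $\mathbb R^n$, not necessarily positive, whose kernels satisfy pointwise size, Hölder and conservation conditions. All these results concern powers.

Without kernel bounds, Xu [X] proved the vector-valued power-type inequalities in $L^p$ for $1<p<\infty$. At the BMO endpoint, a dimension-free theory for quadratic expressions and symmetric semigroups is due to Junge and Mei [JM] and Mei [M]. We claim no novelty in that scalar quadratic case.

Moduli that are not powers have been studied through martingales [G, GR]. I know of no earlier Carleson measure characterization of them.

### Setting

Let $(T_r)_{r>0}$ be a jointly measurable semigroup of Markov kernels on a countably generated measurable space $E$. Sub-Markovian semigroups are included by adjoining a cemetery point. Put $P_0=I$ and
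$$P_t=\int_0^\infty \eta_t(r)T_r\,dr,\qquad \eta_t(r)=\frac{t\,e^{-t^2/4r}}{2\sqrt\pi\, r^{3/2}},\qquad Q_t=t\,\partial_tP_t .$$
We assume only continuity at zero: for bounded measurable $h$, $P_th\to h$ in measure as $t\to0$, with respect to each measure $P_s(x,\cdot)$. By (2.1) below and density, this holds if $E$ is a separable metric space and $T_rh\to h$ pointwise for $h\in C_b(E)$.

Throughout, $X$ is a real Banach space of dimension at least two. Complex spaces are regarded as real. A strongly measurable $f:E\to X$ is *admissible* if $P_t\|f\|(x)<\infty$ for all $t>0$ and $x$.

A *Young function* is a convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. No doubling condition is imposed. Define
$$\|f\|_{\rm BMO}=\sup_{s,x}P_s\big(\|f-P_sf\|\big)(x),$$
$$\|f\|_\Phi=\inf\Big\{\lambda>0:\ \sup_{s,x}\int_0^sP_s\,\Phi\Big(\frac{\|Q_tf\|}{\lambda}\Big)(x)\,\frac{dt}t\le1\Big\}.$$
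Let $A_\Phi$ and $B_\Phi$ be the least constants such that, for all admissible $f$,
$$\|f\|_\Phi\le A_\Phi\|f\|_{\rm BMO},\qquad \|f\|_{\rm BMO}\le B_\Phi\|f\|_\Phi .$$

Now consider norms with $|z|\le\|z\|\le D|z|$, and let $\delta$ and $\rho$ be their moduli of convexity and smoothness. Taking infima over such norms and over $K$, set
$$\mathsf c_\Phi(X)=\inf\{DK:\ \delta(r)\ge\Phi(r/K)\text{ for }0<r\le2\},$$
$$\mathsf s_\Phi(X)=\inf\{DK:\ \rho(r)\le\Phi(Kr)\text{ for }r>0\}.$$

A converse theorem needs some nondegeneracy, since both seminorms vanish when $T_r=I$. We use the following quantity, where $h$ is real-valued:
$$\theta=\sup_{s,x}\ \limsup_{t\to0}\ \sup_{|h|\le1}P_s\big(|P_th-P_{2t}h|\big)(x).$$

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for every semigroup as above, every $X$ and every Young function $\Phi$,*
$$C^{-1}\theta\,\mathsf c_\Phi(X)\le A_\Phi\le C\,\mathsf c_\Phi(X),\qquad C^{-1}\theta\,\mathsf s_\Phi(X)\le B_\Phi\le C\,\mathsf s_\Phi(X).$$

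For the classical Poisson semigroups on $\mathbb R^n$ and $\mathbb T^n$ we have $\theta\ge1/8$. Indeed, let $t=(\log2)/N$ and let $h$ be $\cos Nx_1$ or $\sin Nx_1$. Then $P_th-P_{2t}h=h/4$, and $|\cos|+|\sin|\ge1$. So in these cases $A_\Phi\approx\mathsf c_\Phi(X)$ and $B_\Phi\approx\mathsf s_\Phi(X)$, uniformly in $n$, $\Phi$ and $X$.

In the language of [OX], we obtain the following statement. Their theorem is the case $\Phi(r)=r^q$.

**Corollary 2.** *For $f:\mathbb T\to X$, extended harmonically to the disc, let $N_\Phi(f)$ be the infimum of those $\lambda$ for which*
$$\sup_{z_0\in\mathbb D}\int_{\mathbb D}\Phi\Big(\frac{(1-|z|)\|\nabla f(z)\|}{\lambda}\Big)\frac{1-|z_0|^2}{|1-\bar z_0z|^2}\,\frac{dA(z)}{1-|z|}\le1 .$$
*Then $N_\Phi(f)\lesssim\|f\|_*$ for all trigonometric polynomials if and only if $X$ has an equivalent norm with $\delta(r)\ge\Phi(r/K)$ for some $K$. The reverse inequality holds if and only if $X$ has an equivalent norm with $\rho(r)\le\Phi(Kr)$ for some $K$. The same is true for admissible functions on $\mathbb R^n$ and the measures $\Phi(t\|\nabla u\|/\lambda)\,dx\,dt/t$.*

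For example, let $q>2$ and $\Phi(r)\approx r^q/\log(1/r)$ near $0$. The Orlicz space $\ell_\Phi$ has $\mathsf c_\Phi<\infty$ by [MT], but it does not have cotype $q$. The power-type theorem gives only the exponents larger than $q$. Corollary 2 gives the logarithmic endpoint.

The next theorem shows that Theorem 1 also holds with any $L^p$ version of the BMO norm.

**Theorem 3.** *For every semigroup as above, every $X$, every admissible $f$ and $1\le p<\infty$,*
$$\sup_{s,x}\big(P_s\|f-P_sf\|^p(x)\big)^{1/p}\le210\,p\,\|f\|_{\rm BMO}.$$

Our proof of the lower bounds also settles [X, Conjecture A.4]. Let $\mathcal L=-\operatorname{div}(a\nabla)+V$ on an open set $\Omega\subset\mathbb R^n$, defined by closing its form on $C_c^\infty(\Omega)$. Here $0\le V\in L^1_{\rm loc}$, and $a$ is real, symmetric, measurable, locally bounded and locally uniformly elliptic.

**Theorem 4.** *Let $P_t=e^{-t\sqrt{\mathcal L}}$, $2\le q<\infty$ and $1<p<\infty$. Suppose that*
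$$\Big\|\Big(\int_0^\infty\|t\partial_tP_tf\|^q\,\frac{dt}t\Big)^{1/q}\Big\|_{L^p(\Omega)}\le K\|f\|_{L^p(\Omega;X)}\quad\text{for all }f.\tag{1.1}$$
*Then $X$ has martingale cotype $q$. The same holds with $e^{-t\mathcal L}$ in place of $P_t$.*

Special cases were obtained in [AST] and [HXZ].

**Ideas taken from elsewhere.** Using $P_u\le(u/t)P_t$ in place of kernel bounds follows [JM, M]. Renorming by extremal martingales is Pisier's method [P1]. Section 4 uses averaging over shifts, as in Calderón's transference [C]. Modelling martingales by functions at widely separated frequencies goes back to Bourgain [B].

## 2. Preliminaries

The function $\eta_t/t$ decreases to $0$ as $t$ increases. With $y=t^2/4r$ we have $|t\partial_t\eta_t|/\eta_{t/2}=2|1-2y|e^{-3y/4}\le2$. Together with the semigroup law, this gives the following relations between kernels:
$$P_u\le\frac utP_t\ \ (u\ge t),\qquad |Q_t|\le2P_{t/2},\qquad Q_t1=0,\qquad Q_{t+u}=\frac{t+u}{t}\,Q_tP_u.\tag{2.1}$$
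All these operators commute, and they act on admissible functions by absolutely convergent integrals.

If $\omega=P_s(x,\cdot)$, then $\omega P_t\le(1+t/s)\omega$. By density of simple functions, $(P_t)$ is therefore a strongly continuous semigroup on $L^p(\omega;X)$ for $1\le p<\infty$.

We use freely that $\Phi(cr)\le c\,\Phi(r)$ for $0\le c\le1$, that $\Phi(r)\ge r$ for $r\ge1$, and that Jensen's inequality for $\Phi$ holds for subprobability measures.

The modulus $\rho$ is convex, and comparison with Hilbert space [LT, §1.e] gives
$$\delta(r)\le r^2/4,\qquad \rho(r)\ge\sqrt{1+r^2}-1\ge\tfrac13\min(r,r^2).\tag{2.2}$$
In particular, $K\ge2$ in the definition of $\mathsf c_\Phi$, and $K\ge1/2$ in that of $\mathsf s_\Phi$.

**Lemma 5.** *For admissible $f$ we have $\|Q_tf(x)\|\le6\|f\|_{\rm BMO}$ and $\|Q_tf(x)\|\le15\|f\|_\Phi$. Consequently $\|P_tf(x)-P_uf(x)\|$ is at most $|\log(t/u)|$ times either bound.*

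*Proof.* By (2.1),
$$\|Q_tf-\tfrac23Q_{3t/2}f\|=\|Q_t(f-P_{t/2}f)\|\le2\|f\|_{\rm BMO}.$$
Iterating gives the first bound. The remainder tends to zero because $P_u\|f\|(x)/u\to0$ as $u\to\infty$, by dominated convergence.

For the second bound, suppose $\|f\|_\Phi<1$. For $s/2\le t\le s$,
$$\|Q_{2s}f\|\le\frac{2s}tP_{2s-t}\|Q_tf\|\le6P_s\big(1+\Phi(\|Q_tf\|)\big).$$
Integrating against $dt/t$ gives $\|Q_{2s}f\|\le6(1+1/\log2)<15$. ∎

**The scale chain.** Fix $s>0$ and put $t_j=2^{-j}s$. The scale chain started at $(k,x)$ is the Markov chain $(Z_j)_{j\ge k}$ with $Z_k=x$ and transition kernel $P_{t_{j+1}}$ from $Z_j$ to $Z_{j+1}$. Thus $Z_j$ has law $P_{t_k-t_j}(x,\cdot)$, and $P_{t_j}g(Z_j)$ is a martingale for every admissible $g$.

A *dyadic martingale* will mean a function $M=z+\sum_{k\le\ell}\varepsilon_kd_k$ of independent uniform signs, where $z\in X$ and $d_k$ depends only on $\varepsilon_1,\dots,\varepsilon_{k-1}$.

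## 3. The upper bound for $A_\Phi$

Changing the norm costs a factor $D$, so assume that the norm of $X$ itself satisfies $\delta(r)\ge\Phi(r/K)$. Put
$$F(z)=\|z\|+\|z\|^2\quad(\|z\|\le1),\qquad F(z)=3\|z\|-1\quad(\|z\|>1).$$
Then $F$ is convex and $0\le F(z)\le3\|z\|$.

**Lemma 6.** *Let $W$ be an integrable random vector with mean $z$, where $\|z\|\le1/2$. If $0\le m\le\min(1,\mathbb E\|W-z\|)$, then*
$$\mathbb EF(W)-F(z)\ge2\Phi(m/4K).$$

*Proof.* We first show that, for $\|y\|\le\|w\|\le1$ and $r=\|w-y\|$,
$$\frac{F(w)+F(y)}2-F\Big(\frac{w+y}2\Big)\ge\Phi(r/2K).\tag{3.1}$$
Put $e=\|w\|-\|y\|$. If $e\ge r/2$, the term $\|\cdot\|^2$ contributes at least $e^2/4\ge r^2/16\ge\delta(r/2)$, by (2.2).

If $e<r/2$, then $y\neq0$, and $w'=w\|y\|/\|w\|$ satisfies $\|w'-y\|\ge r/2$. Hence
$$\Big\|\frac{w+y}2\Big\|\le\frac e2+\|y\|-\|y\|\,\Phi\Big(\frac r{2K\|y\|}\Big)\le\frac{\|w\|+\|y\|}2-\Phi(r/2K).$$
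This proves (3.1).

Now assume $m>0$. Let $\xi$ be a subgradient of $F$ at $z$, and put $R(w)=F(w)-F(z)-\xi(w-z)\ge0$. By (3.1), $R(w)\ge2\Phi(m/4K)$ when $\|w-z\|=m/2$. Convexity along rays gives
$$R(w)\ge\frac{4\|w-z\|}m\,\Phi(m/4K)\qquad\text{for }\|w-z\|\ge m/2.$$
Since $\mathbb E\big[\|W-z\|;\ \|W-z\|\ge m/2\big]\ge m/2$, the lemma follows. ∎

Let $\|f\|_{\rm BMO}\le1/4$, so that $\|Q_tf\|\le3/2$. Fix $s$ and $N$, and put
$$a_j=\int_{2t_j}^{4t_j}\Phi\Big(\frac{\|Q_tf\|}{64K}\Big)\frac{dt}t\le1,\qquad \Lambda=\sup_{0\le k\le N,\ x\in E}\mathbb E_{k,x}\sum_{j=k}^Na_j(Z_j)<\infty .$$
Fix $(k,x)$, and set $g=f-P_{t_k}f$ and $M_j=P_{t_j}g(Z_j)$. Then $\mathbb E\|M_j\|\le P_{t_k}\|g\|(x)\le1/4$. The variables
$$\Delta_j=\mathbb E[F(M_{j+1})\mid Z_j]-F(M_j)$$
are nonnegative, and telescoping gives $\mathbb E\sum_{j=k}^N\Delta_j\le3/4$.

Let $t\in[2t_j,4t_j]$ and $u=t_{j+1}$. By (2.1), $Q_tg=\frac t{t-u}Q_{t-u}P_ug$. The kernel $\frac t{t-u}Q_{t-u}$ annihilates constants and is dominated by $(t/u)P_u\le8P_u$. Therefore
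$$\|Q_tg(Z_j)\|\le8\,\mathbb E\big[\|M_{j+1}-M_j\|\mid Z_j\big].$$
Also $Q_tf-Q_tg=\frac t{t+t_k}Q_{t+t_k}f$ has norm at most $\min(3/2,\,6\cdot2^{k-j})$. In particular $\|Q_tg\|\le3$.

On the event $\|M_j\|\le1/2$, apply Lemma 6 conditionally, with $m=\|Q_tg(Z_j)\|/8$. This gives
$$\Phi\Big(\frac{\|Q_tf(Z_j)\|}{64K}\Big)\le\frac12\Phi\Big(\frac{\|Q_tg(Z_j)\|}{32K}\Big)+\frac12\Phi\Big(\frac{6\cdot2^{k-j}}{32K}\Big)\le\frac{\Delta_j}4+\frac{2^{k-j}}{16}.$$
The same bound then holds for $a_j(Z_j)$ on that event.

Let $\tau$ be the first $j$ with $\|M_j\|>1/2$. The terms with $j<\tau$ have total expectation at most $3/16+1/8<1/3$. Doob's inequality gives $\mathbb P(\tau\le N)\le1/2$, so by the Markov property the terms with $j\ge\tau$ contribute at most $\Lambda/2$. Thus $\Lambda\le1/3+\Lambda/2$, and $\Lambda\le2/3$ for every $N$.

The intervals $[2t_j,4t_j]$ with $j\ge2$ cover $(0,s]$, and $P_s\le\frac43P_{s-t_j}$ for these $j$. Hence
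$$\int_0^sP_s\Phi\Big(\frac{\|Q_tf\|}{64K}\Big)(x)\frac{dt}t\le\frac43\,\mathbb E_{0,x}\sum_{j\ge2}a_j(Z_j)<1 .$$
We conclude that $A_\Phi\le256\,\mathsf c_\Phi(X)$.

## 4. The upper bound for $B_\Phi$

Assume that the norm of $X$ satisfies $\rho(r)\le\Phi(Kr)$.

**Lemma 7.** *Every dyadic martingale with mean zero satisfies*
$$\mathbb E\|M\|\le3K\Big(1+\mathbb E\sum_k\Phi(\|d_k\|)\Big).$$

*Proof.* Let $\varphi(r)$ be $0$ on $[0,2]$, $(r-2)^2/2$ on $[2,3]$, and $r-5/2$ for $r\ge3$. We claim that $U=\varphi(\|\cdot\|)$ satisfies
$$\tfrac12\big(U(z+v)+U(z-v)\big)-U(z)\le3\rho(\|v\|).$$
If $\|v\|\ge1$, this follows from (2.2), because $U$ is 1-Lipschitz. If $\|v\|,\|z\|\le1$, the left side vanishes. If $\|v\|\le1\le\|z\|$, Taylor's formula and (2.2) bound it by
$$\|z\|\,\rho(\|v\|/\|z\|)+\tfrac12\|v\|^2\le\tfrac52\rho(\|v\|).$$
Now iterate the claim along $M/K$ and use $\|z\|\le U(z)+3$. ∎

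We will express $f-P_sf$, up to harmless errors, through conditional expectations of dyadic martingales whose signs are the binary digits of a random time.

Let $\|f\|_\Phi<1$. Fix $s$, $x$ and $N$, and put
$$\sigma=s/3,\qquad L=2^N,\qquad h=\sigma/L,\qquad W_k=P_{2^kh},\qquad R_k=\prod_{0\le l<k}\frac{I+W_l}2 .$$
The polynomial $p(w)=(5w-3w^2)/2$ satisfies
$$p(w)-\frac{1+w}2\,p(w^2)=11\cdot\frac{1-w}2\cdot\frac{10+9w+3w^2}{22}\,(w-w^2).$$
For $0\le k<N$ put
$$b_k=\frac{10I+9W_k+3W_k^2}{22}(W_k-W_k^2)f,\qquad G=\sum_{k<N}R_k\frac{I-W_k}2\,b_k .$$
Since $W_{k+1}=W_k^2$, the identity telescopes to
$$11\,G=p(W_0)f-R_Np(W_N)f.\tag{4.1}$$

We have $(W_k-W_k^2)f=-\int_{2^kh}^{2^{k+1}h}Q_tf\,dt/t$, and $P_\sigma W_k^i\le2P_\sigma$ for $i=0,1,2$. Jensen's inequality therefore gives
$$\sum_{k<N}P_\sigma\Phi(\|b_k\|)(x)\le2\int_0^\sigma P_\sigma\Phi(\|Q_tf\|)(x)\frac{dt}t\le2.\tag{4.2}$$

Let $(Y_i)_{i\ge0}$ be the Markov chain with kernel $P_h$ and $Y_0=x$. Let $e_0,\dots,e_{N-1}$ be uniform on $\{0,1\}$, independent of each other and of the chain. By the Markov property,
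$$G(Y_i)=\mathbb E\Big[\sum_k(-1)^{e_k}b_k\big(Y_{i+\sum_{l\le k}2^le_l}\big)\ \Big|\ Y_i\Big].$$
Take norms and expectations, and sum over $2L\le i<3L$. For each fixed choice of digits, substitute $j=i+\sum_{l<N}2^le_l$. Enlarging the range of $j$, we get
$$\sum_{i=2L}^{3L-1}P_{ih}\|G\|(x)\le\sum_{j=2L}^{4L-1}\mathbb E\Big\|\sum_k(-1)^{e_k}b_k\big(Y_{j-\sum_{l>k}2^le_l}\big)\Big\|.\tag{4.3}$$

Given the whole path $Y$, each inner sum on the right is a dyadic martingale when the digits are revealed in the order $e_{N-1},\dots,e_0$. Every index of $Y$ that occurs lies in $[L,4L]$, so the corresponding law is at most $4P_\sigma(x,\cdot)$. By Lemma 7 and (4.2), each term on the right of (4.3) is at most $27K$. On the left, $P_s\le\frac32P_{ih}$. Hence
$$P_s\|G\|(x)\le81K .$$

It remains to identify the two terms in (4.1). By Lemma 5,
$$\|p(W_0)f-P_hf\|\le\tfrac32\cdot15\log2<16.$$
The operator $R_Np(W_N)$ is a linear combination of operators $P_t$ with $\sigma\le t\le s$. Its coefficients have sum $1$ and absolute sum at most $4$. So
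$$\|R_Np(W_N)f-P_sf\|\le60\log3<66 .$$
Therefore
$$P_s\|P_hf-P_sf\|(x)\le891K+82\le1100K.$$
Letting $N\to\infty$ gives $B_\Phi\le1100\,\mathsf s_\Phi(X)$.

## 5. From martingales to norms

This is a quantitative variant of Pisier's construction that needs no homogeneity of $\Phi$.

**Lemma 8.**

(i) *Suppose $\mathbb E\sum_k\Phi(\|d_k\|/L)\le1$ for every dyadic martingale with values in the unit ball. Then $\mathsf c_\Phi(X)\le18L$.*

(ii) *Suppose $\mathbb E\|\sum_k\varepsilon_kd_k\|\le L$ whenever $\sum_k\Phi(\|d_k\|)\le1$ pointwise. Then $\mathsf s_\Phi(X)\le64L$.*

*Proof.* (i) For $\|z\|<1$, let $U(z)$ be the supremum of $\mathbb E\sum_k\Phi(\|d_k\|/L)$ over dyadic martingales in the unit ball with mean $z$. Then $U$ is even and $0\le U\le1$. Joining two martingales by an initial step gives
$$U\Big(\frac{y+z}2\Big)\ge\frac{U(y)+U(z)}2+\Phi\Big(\frac{\|y-z\|}{2L}\Big).$$
So $H=U(0)-U$ is bounded and midpoint convex, hence convex. It is even, vanishes at $0$, and takes values in $[0,1]$. It follows that $H(z)\le\|z\|$ and that $H$ is 2-Lipschitz on the ball of radius $1/2$.

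Put $J=H+2\|\cdot\|$, and let $|\cdot|$ be the gauge of $\{J\le1\}$. Then $2\|z\|\le|z|\le3\|z\|$, and $J=1$ on the new unit sphere.

Let $|y|=|z|=1$ and $w=(y+z)/2$. The point $w$ lies within $\|\cdot\|$-distance $(1-|w|)/2$ of that sphere, and $J$ is 4-Lipschitz on the new unit ball. Hence
$$\Phi(|y-z|/6L)\le1-J(w)\le2(1-|w|).$$
Thus $\delta(r)\ge\Phi(r/12L)$, with distortion at most $3/2$.

(ii) A one-step martingale shows that $L\ge1$. We first claim that every dyadic martingale with mean zero satisfies
$$\mathbb E\|M\|\le2L\Big(1+\mathbb E\sum_k\Phi(\|d_k\|)\Big).\tag{5.1}$$
The terms $d_k1_{\{\|d_k\|>1\}}$ are handled by the triangle inequality. So assume $\|d_k\|\le1$, and put $S_k=\sum_{l\le k}\Phi(\|d_l\|)$.

Split the indices into the blocks $\{k:i\le S_{k-1}<i+1\}$, $i\ge0$. Each block starts at a predictable time and has $\Phi$-sum at most $2$. Applying the hypothesis to half of its sum, we see that its conditional expected norm is at most $2L$. There are at most $1+S_\ell$ nonempty blocks, which proves (5.1).

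Now define
$$U(z)=\sup_M\Big(\mathbb E\|z+M\|-2L\,\mathbb E\sum_k\Phi(\|d_k\|)\Big),$$
over dyadic martingales with mean zero. This function is convex and even, and
$$\|z\|\le U(z)\le\|z\|+2L,\qquad \tfrac12\big(U(z+w)+U(z-w)\big)\le U(z)+2L\Phi(\|w\|).$$
Let $|\cdot|$ be the gauge of $\{U\le4L\}$, so that $2L|z|\le\|z\|\le4L|z|$. Since $U(0)\le 2L$, convexity along rays gives
$$U(y)\ge4L+2L(|y|-1)\qquad(|y|\ge1).\tag{5.2}$$

Let $|z|=1$, and let $\xi$ be a subgradient of $U$ at $z$. Then $\xi(z)\ge2L$, and $\xi/\xi(z)$ is a norming functional for $z$ in the new norm. If $\xi(w)=0$, then $U(z-w)\ge4L$, and so $U(z+w)\le4L+4L\Phi(\|w\|)$. By (5.2),
$$|z+w|\le1+2\Phi(\|w\|).$$

Given $|v|=r\le1/2$, write $v=az+w$ with $\xi(w)=0$, $|a|\le r$ and $|w|\le2r$. Then
$$|z\pm v|=(1\pm a)\Big|z\pm\frac w{1\pm a}\Big|\le(1\pm a)\big(1+2\Phi(16Lr)\big).$$
Averaging gives $\rho(r)\le\Phi(32Lr)$. For $r>1/2$ this follows from $\rho(r)\le r$. The distortion is at most $2$. ∎

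## 6. The lower bounds in Theorem 1

### Finding dyadic martingales inside a semigroup

**Lemma 9.** *Let $\omega$ be a probability measure with separable real $L^2(\omega)$. Let $D_j$ be uniformly bounded operators on $L^2(\omega)$ such that:*

- (a) *$D_j\to0$ and $D_j^*\to0$ strongly;*
- (b) *$\sup_{|h|\le1}\|D_j(1_Bh)-1_BD_jh\|_{L^1(\omega)}\to0$ for each measurable set $B$;*
- (c) *there are functions $|h_j|\le1$ with $\int|D_jh_j|\,d\omega\ge\theta_0>0$.*

*After passing to a subsequence, there are a number $m\ge\theta_0/4$, a set $E_0$, and functions $u_j,v_j$ with $|u_j|=|v_j|=1_{E_0}$, with the following property.*

*For a function $\alpha$ of $\varepsilon_1,\dots,\varepsilon_\ell$, let $\alpha(u)$ be $\alpha(u_{j_1},\dots,u_{j_\ell})$ on $E_0$ and $0$ elsewhere, and define $\alpha(v)$ likewise. Write $\operatorname{Lim}=\lim_{j_1\to\infty}\cdots\lim_{j_\ell\to\infty}$. If $k\le\ell$ and $\beta$ depends only on $\varepsilon_1,\dots,\varepsilon_{k-1}$, then*
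$$\operatorname{Lim}\int\alpha(u)\,d\omega=\omega(E_0)\,\mathbb E\alpha,\tag{6.1}$$
$$\operatorname{Lim}\int\beta(u)v_{j_k}\,D_{j_k}\big(\alpha(u)\big)\,d\omega=\operatorname{Lim}\int\alpha(v)\,D_{j_k}\big(\beta(v)u_{j_k}\big)\,d\omega=m\,\mathbb E[\alpha\beta\varepsilon_k].\tag{6.2}$$

*Proof.* **Step 1: weakly null functions.** Put $g_j=\operatorname{sgn}D_jh_j$. Pass to a subsequence along which $h_j\rightharpoonup h$, $g_j\rightharpoonup g$ and $|D_jh_j|\rightharpoonup4\zeta$ weakly in $L^2(\omega)$. Set
$$m=\int\zeta\,d\omega\ge\theta_0/4,\qquad u_j=\frac{h_j-h}2,\qquad v_j=\frac{g_j-g}2 .$$
Both sequences are weakly null and bounded by $1$. By (a), $D_jh\to0$ and $D_jh_j\rightharpoonup0$, so $v_jD_ju_j\rightharpoonup\zeta$. We claim that, for all bounded $a$ and $b$,
$$\int bv_j\,D_j(au_j)\,d\omega\longrightarrow\int ab\,\zeta\,d\omega.\tag{6.3}$$
For simple $a$ this follows from (b). It extends to bounded $a$ because the left side is $O(\|a\|_2\|b\|_2)$ uniformly in $j$.

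**Step 2: making them signs.** Let $E_0$ be the nonatomic part of $\omega$. A uniformly bounded weakly null sequence tends to zero on each atom, hence in $L^2(E_0^c)$. So we may replace $u_j$ and $v_j$ by $1_{E_0}u_j$ and $1_{E_0}v_j$ without affecting (6.3). It follows that $\zeta=0$ off $E_0$.

We use Lyapunov's convexity theorem in the following standard form. On a nonatomic space, given $|u|\le1$ and finitely many integrable test functions, there is a $\{\pm1\}$-valued function with the same integrals against them as $u$.

Let $(a_i)$ be a sequence of bounded functions that is dense in $L^2(\omega)$. Replace $u_j$ on $E_0$ by a $\{\pm1\}$-valued function, preserving its integrals against
$$a_i\quad\text{and}\quad a_iD_j^*(a_{i'}v_j)\qquad(i,i'\le j).$$
By density and the uniform bound, the new sequence is weakly null and satisfies (6.3). Then treat $v_j$ in the same way, with the test functions $a_i$ and $a_iD_j(a_{i'}u_j)$.

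**Step 3: the limits.** It suffices to consider Walsh functions $\alpha=\prod_{l\in S}\varepsilon_l$ and $\beta=\prod_{l\in T}\varepsilon_l$. Formula (6.1) follows from weak nullity. For the first expression in (6.2) there are three cases.

- If $\max S>k$, the limit in the index $j_{\max S}$ is zero by weak nullity.
- If $S\subset\{1,\dots,k-1\}$, the limit in $j_k$ is zero by (a).
- If $\max S=k$, put $S'=(S\setminus\{k\})\triangle T$. By (6.3), the limit in $j_k$ is $\int\zeta\prod_{l\in S'}u_{j_l}\,d\omega$. Its iterated limit is $m$ if $S'=\emptyset$, and $0$ otherwise.

In each case the result is $m\,\mathbb E[\alpha\beta\varepsilon_k]$. The second expression is treated in the same way, with $D_j^*$ in place of $D_j$. ∎

By linearity, (6.2) also holds when $\alpha$ is $X$-valued, and when $\alpha$ and $\beta$ take values in $X$ and $X^*$ in either order.

Now let $0<\theta_0<\theta$. Choose $\omega=P_s(x,\cdot)$ and times with $2\tau_{j+1}\le\tau_j\le s/2$ such that
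$$D_j=P_{\tau_j}-P_{2\tau_j}=-\int_{\tau_j}^{2\tau_j}Q_t\,\frac{dt}t$$
satisfies (c). Condition (a) holds because $(P_t)$, and hence its adjoint, is strongly continuous on $L^2(\omega)$. By (2.1), $|D_j|\le P_{\tau_j}$. So for $|h|\le1$,
$$|D_j(1_Bh)-1_BD_jh|\le1_{B^c}P_{\tau_j}1_B+1_BP_{\tau_j}1_{B^c}.\tag{6.4}$$
The right side tends to zero in $L^1(\omega)$, which proves (b). Thus Lemma 9 applies. Only indices $j_1<\dots<j_\ell$ matter in the iterated limits.

### Convexity

Let $A>A_\Phi$, and let $M$ be a dyadic martingale in the unit ball. The function $f=M(u)$ has $\|f\|_{\rm BMO}\le2$. By Jensen's inequality in $t$,
$$\sum_k\int\Phi\Big(\frac{\|D_{j_k}f\|}{2A}\Big)d\omega\le1.\tag{6.5}$$

Fix $k$ and $\sigma\in\{\pm1\}^{k-1}$. Let $B\subset E_0$ be the set where $(u_{j_1},\dots,u_{j_{k-1}})=\sigma$. Take a supporting line $\gamma r-\gamma'$ of $\Phi$ at $r=m\|d_k(\sigma)\|/2A$, with $\gamma,\gamma'\ge0$. Then
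$$\int_B\Phi\Big(\frac{\|D_{j_k}f\|}{2A}\Big)d\omega\ge\frac\gamma{2A}\Big\|\int_Bv_{j_k}D_{j_k}f\,d\omega\Big\|-\gamma'\omega(B).$$
By (6.1) and (6.2), the iterated limit of the right side is at least $2^{1-k}\Phi(m\|d_k(\sigma)\|/2A)$.

Summing over $\sigma$ and $k$ and using (6.5) gives $\mathbb E\sum_k\Phi(m\|d_k\|/2A)\le1$. By Lemma 8(i),
$$\mathsf c_\Phi(X)\le144A/\theta_0 .$$

### Smoothness

Let $M=\sum_k\varepsilon_kd_k$ with $\sum_k\Phi(\|d_k\|)\le1$ pointwise. Put $b_k=d_k(v)u_{j_k}$ and
$$f=\sum_kD_{j_k}b_k=-\int_0^\infty Q_r\,b(r)\,\frac{dr}r .$$
Here $b(r)=b_k$ on $[\tau_{j_k},2\tau_{j_k})$, and $b(r)=0$ for other $r$. At every point of $E$ we have $\Phi(\|b(r)\|)\le1$ and $\int_0^\infty\Phi(\|b(r)\|)\,dr/r\le1$.

Let $w(t,r)=tr/(t+r)^2$. This has integral $1$ against $dr/r$, and also against $dt/t$. The semigroup law gives $Q_tQ_r=4w(t,r)\,Q_{(t+r)/2}^2$, so $|Q_tQ_r|\le16\,w(t,r)P_{(t+r)/2}$. Hence
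$$\Phi\Big(\frac{\|Q_tf\|}{16}\Big)\le\int_0^\infty w(t,r)\,P_{(t+r)/2}\Phi(\|b(r)\|)\,\frac{dr}r .$$
For any $s'>0$, apply $P_{s'}$ and integrate over $0<t<s'$ against $dt/t$. The range $r\le s'$ contributes at most $2$, since there $P_{s'+(t+r)/2}\le2P_{s'}$. The range $r>s'$ contributes at most $\int_0^{s'}\!\int_{s'}^\infty r^{-2}\,dr\,dt=1$. Thus $\|f\|_\Phi\le48$.

Since $\|P_sD_jb\|_\infty\le2\tau_j\|b\|_\infty/s$ and $\|b_k\|_\infty\le1$, we obtain
$$\int\|f\|\,d\omega\le48B_\Phi+\frac2s\sum_k\tau_{j_k}.$$
Choose unit functionals $\xi(\varepsilon)$ with $\langle\xi,M\rangle=\|M\|$. By (6.2),
$$m\,\mathbb E\|M\|=\operatorname{Lim}\int\langle\xi(v),f\rangle\,d\omega\le48B_\Phi .$$
Lemma 8(ii) gives $\mathsf s_\Phi(X)\le2^{14}B_\Phi/\theta_0$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

Let $\|f\|_{\rm BMO}\le1$ and $p>1$. Fix $s$, $x$ and $N$, and use the scale chain started at $(0,x)$. For $k\le N$ put
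$$v_k=\|P_{t_k}f-P_sf\|,\qquad w_k=\min\big(v_N,\max_{j\le k}v_j\big),\qquad \alpha_k=w_k-w_{k-1}.$$
We have $v_0=0$ and $|v_k-v_{k-1}|\le P_{t_k}\|f-P_{t_k}f\|\le1$. So $v_N\le N$ and $0\le\alpha_k\le1$. If $\alpha_k>0$, then $w_k\le v_k$. It follows that
$$v_N^p\le p\sum_{k=1}^N\alpha_kv_k^{p-1},\qquad \sum_{k<j\le N}\alpha_j\le\|P_{t_N}f-P_{t_k}f\|.\tag{7.1}$$

Let $k<N$ and $u=t_{k+1}$. By Lemma 5 and (2.1),
$$P_u\|P_{t_N}f-P_{t_k}f\|\le P_{u+t_N}\|f-P_uf\|+6\log2\le2+6\log2 .$$
For $j>k$ we have $P_{t_k-t_j}\le2P_u$. Hence, for all $1\le k\le N$,
$$\mathbb E\Big[\sum_{j=k}^N\alpha_j(Z_j)\ \Big|\ Z_0,\dots,Z_k\Big]\le1+2(2+6\log 2)\le14.\tag{7.2}$$

Put $H_k=\max_{j\le k}v_j(Z_j)^{p-1}$ and $y=(P_sv_N^p(x))^{1/p}<\infty$. Using (7.1), the bound $P_s\le2P_{s-t_k}$ for $k\ge1$, and (7.2), we get
$$y^p\le2p\,\mathbb E\sum_k\alpha_k(Z_k)H_k=2p\,\mathbb E\sum_k(H_k-H_{k-1})\sum_{j\ge k}\alpha_j(Z_j)\le28p\,\mathbb EH_N .$$

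By Lemma 5,
$$v_k\le\|P_{t_k+t_N}f-P_{t_k+s}f\|+12\log2\le P_{t_k}v_N+9 .$$
Doob's inequality for the martingale $P_{t_k}v_N(Z_k)$ now gives
$$y^p\le28p\Big(\frac{p\,y}{p-1}+9\Big)^{p-1}.$$
If $y\ge9p$, the right side is at most $28e^2p\,y^{p-1}$. So $y\le210p$ in every case. Let $N\to\infty$ and apply Fatou's lemma. ∎

## 8. Proof of Theorem 4

By subordination, the $g$-function of $P_t$ is pointwise dominated by a multiple of that of $e^{-t\mathcal L}$ [X, Remark 1.1]. So we may assume (1.1).

Fix a ball $O\Subset\Omega$ and a nonzero $\psi\in C_c^\infty(O)$ with $0\le\psi\le1$. Put $h_N=\psi\cos Nx_1$. Then
$$\|h_N\|_2^2\to\tfrac12\|\psi\|_2^2,\qquad \|\mathcal L^{1/2}h_N\|_2\le cN,$$
with $c$ independent of $N\ge1$. For $g$ in the form domain, ellipticity on $O$ gives
$$|\langle h_N,g\rangle|=\frac1N\Big|\int\sin(Nx_1)\,\partial_1(\psi g)\Big|\le\frac cN\,\|(1+\mathcal L)^{1/2}g\|_2 .$$
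Hence $\|(1+\mathcal L)^{-1/2}h_N\|_2\le c/N$.

By Chebyshev's inequality, the spectral measure of $h_N$ has mass at most $c^2(2/R+N^{-2})$ outside $[N^2/R,RN^2]$. Taking $R$ large, and using that $e^{-z}-e^{-2z}>0$ for $z>0$, we obtain
$$\liminf_{N\to\infty}\big\langle(P_{1/N}-P_{2/N})h_N,h_N\big\rangle>0.\tag{8.1}$$

Let $\omega$ be normalized Lebesgue measure on $O$, and put $\tau_j=2^{-j}$ and $D_j=1_O(P_{\tau_j}-P_{2\tau_j})1_O$. Condition (a) of Lemma 9 follows from strong continuity and symmetry. Condition (b) follows as in (6.4), and (c) follows from (8.1).

Let $M$ be a dyadic martingale in the unit ball, and let $f=M(u)$, extended by zero to $\Omega$. By (1.1) and Hölder's inequality,
$$\int\Big(\sum_k\|D_{j_k}f\|^q\Big)^{1/q}d\omega\le K .$$
Put $S_k=\sum_{l\le k}\|d_l\|^q$. For $\lambda>1$, choose $\xi_k(\varepsilon_1,\dots,\varepsilon_{k-1})\in X^*$ with
$$\langle\xi_k,d_k\rangle=\|\xi_k\|^{q'}=\|d_k\|^q\,1_{\{S_k\le\lambda\}} .$$
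Then $\sum_k\|\xi_k\|^{q'}\le\lambda$. Pair $D_{j_k}f$ with $\xi_k(u)v_{j_k}$ and apply (6.2). Since $\|d_k\|\le1$, this gives
$$m(\lambda-1)\,\mathbb P(S_\ell>\lambda)\le m\,\mathbb E\sum_k\langle\xi_k,d_k\rangle\le K\lambda^{1/q'} .$$
We can therefore fix $\lambda$, independent of $M$ and $\ell$, such that $\mathbb P(S_\ell>\lambda)\le1/2$.

Let $\Lambda_\ell\le\ell$ be the supremum of $\mathbb ES_\ell$ over these martingales. Stopping at the first $k$ with $S_k>\lambda$ gives $\Lambda_\ell\le\lambda+1+\Lambda_\ell/2$. Thus $\mathbb ES_\ell\le2\lambda+2$ for all $M$ and $\ell$.

By Lemma 8(i), $X$ has an equivalent $q$-uniformly convex norm. By [P1], it has martingale cotype $q$. ∎

## 9. The classical norms and the full gradient

On $\mathbb R^n$, define the Garsia norm
$$\|f\|_G=\sup_{s,x}P_s\big(\|f-P_sf(x)\|\big)(x).$$
Define $\|f\|_{\Phi,\nabla}$ like $\|f\|_\Phi$, with $\|Q_tf\|$ replaced by the operator norm of $t\nabla_{x,t}P_tf:\mathbb R^{n+1}\to X$.

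Let $\kappa$ be the norm of the projection onto linear functions in $L^2(\gamma_n;X)$, where $\gamma_n$ is Gaussian measure. The Cauchy–Schwarz inequality gives $1\le\kappa\le\sqrt n$. By Pisier's $K$-convexity theorem [P2], $\kappa$ is bounded independently of $n$ if $X$ has an equivalent uniformly convex or uniformly smooth norm.

**Proposition 10.** *Let $f$ be admissible on $\mathbb R^n$. With $C$ absolute:*

(i) $\frac13\|f\|_{\rm BMO}\le\|f\|_G\le C\log(2\kappa)\,\|f\|_{\rm BMO}$.

(ii) *$\|f\|_\Phi\le\|f\|_{\Phi,\nabla}\le Cn\|f\|_\Phi$. The factor $n$ can be omitted if $r\mapsto\Phi(\sqrt r)$ is convex.*

In particular, both power-type inequalities of [OX] hold with constants independent of $n$ when they are written with the Garsia norm and $\|\cdot\|_{\Phi,\nabla}$.

*Proof.* The Poisson kernel satisfies $|\nabla_xp_t|\le np_t/t$. Since $P_t\|f\|(x)/t\to0$, both $\nabla_xP_tf(x)$ and $P_tf(y)-P_tf(x)$ tend to $0$ as $t\to\infty$. If $\Gamma$ is a standard Gaussian vector, then
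$$\partial_eT_rb(x)=(2r)^{-1/2}\,\mathbb E\big[(\Gamma\cdot e)\,b(x+\sqrt{2r}\,\Gamma)\big],\qquad \int_0^\infty\frac{\eta_t(r)}{2r}\,dr=t^{-2}.\tag{9.1}$$

(i) For any $z\in X$,
$$P_s\|f-P_sf\|\le(P_s+P_{2s})\|f-z\|\le3P_s\|f-z\|.$$
This gives the first inequality.

For the second, let $\|b\|_\infty\le1$ and $h=P_tb$. By (9.1), $\mathbb E\|\nabla h(y)\Gamma\|\le\kappa/t$ for every $y$. The Maurey–Pisier inequality [P3] states that
$$\mathbb E\|\varphi(\Gamma)-\mathbb E\varphi(\Gamma)\|\le\frac\pi2\,\mathbb E\|\nabla\varphi(\Gamma)\Gamma'\|,$$
where $\Gamma'$ is an independent copy of $\Gamma$. Also $\|T_rh-h\|_\infty\le r\|\Delta h\|_\infty\le16r/t^2$, by (2.1). Together these give
$$T_r\big(\|h-h(x)\|\big)(x)\le C\min(1,\kappa\sqrt r/t).$$
Since $\int r^{1/4}\eta_s(r)\,dr$ is a constant multiple of $\sqrt s$, it follows that
$$P_s\big(\|h-h(x)\|\big)(x)\le C\min\big(1,\sqrt{\kappa s/t}\big).$$

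Apply this to $h_k=P_t(P_t-P_{3t})f$ with $t=2^{k-1}s$, $k\ge0$. By Lemma 5, $\|(P_t-P_{3t})f\|_\infty\le7\|f\|_{\rm BMO}$. Moreover $P_sf(y)-P_sf(x)=\sum_k(h_k(y)-h_k(x))$. Summing over $k$ proves (i).

(ii) The first inequality is clear. For the second, the kernel bound gives $\|r\nabla_xP_rb\|\le nP_r\|b\|$. By (9.1) and Cauchy–Schwarz, also $\|r\nabla_xP_rb\|\le(P_r\|b\|^2)^{1/2}$. Therefore
$$\Phi(\|r\nabla_xP_rb\|/\nu)\le P_r\Phi(\|b\|),$$
with $\nu=n$ in general, and with $\nu=1$ if $\Phi(\sqrt{\cdot})$ is convex.

Let $\|f\|_\Phi<1/15$, so that $a_r=\Phi(\|Q_rf\|)\le1$ by Lemma 5. From $Q_{2r}=2P_rQ_r$ we get
$$t\nabla_xP_tf=-4\int_{t/2}^\infty\frac t{2r}\,(r\nabla_xP_r)Q_rf\,\frac{dr}r .$$
The measure $\frac t{2r}\frac{dr}r$ on $(t/2,\infty)$ has mass $1$. By Jensen and Fubini,
$$\int_0^sP_s\Phi\Big(\frac{t\|\nabla_xP_tf\|}{4\nu}\Big)\frac{dt}t\le\int_0^\infty\min\Big(1,\frac s{2r}\Big)P_{s+r}a_r\,\frac{dr}r\le2+\frac12 .$$
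This proves (ii). ∎

**Proof of Corollary 2.** It is classical that $\|f\|_G\approx_n\|f\|_*$; see [OX]. For $a_t\ge0$, the quantity $\sup_{s,x}\int_0^sP_sa_t(x)\,dt/t$ is comparable, with constants depending on $n$, to the Carleson norm of $a_t(x)\,dx\,dt/t$. To see this, tile $\mathbb R^n$ by cubes of side $s$. The statement on $\mathbb R^n$ now follows from Theorem 1 and Proposition 10.

Regard functions on $\mathbb T$ as periodic functions on $\mathbb R$, and put $z=e^{ix-t}$. On the region $t\le2$, the disc and half-plane Carleson conditions agree up to constant changes of $\lambda$. By the mean value property, either condition bounds $\|\nabla f\|$ by $C\lambda$ on the circle $|z|=1/e$, and hence inside it. After increasing $\lambda$ by a constant factor, the region $t>2$ therefore contributes a bounded amount to both. Thus $N_\Phi(f)\approx\|f\|_{\Phi,\nabla}\approx\|f\|_\Phi$.

Finally, Fejér means increase neither $\|\cdot\|_{\rm BMO}$ nor $\|\cdot\|_\Phi$, and both seminorms are lower semicontinuous on $L^1(\mathbb T;X)$. So either inequality holds for trigonometric polynomials if and only if it holds for all integrable $f$. Theorem 1 completes the proof. ∎
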